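\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\lead}{\par\medskip}
\newcommand{\cat}[1]{\boldsymbol{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\cat X}
\newcommand{\Y}{\cat Y}
\newcommand{\A}{\cat A}
\newcommand{\B}{\cat B}
\newcommand{\C}{\cat C}
\newcommand{\W}{\cat W}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Rezk equivalences and DK-equivalences]
{A direct proof that the Rezk equivalences of relative categories are
  the DK-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Barwick and Kan proved that a map of relative categories is a Rezk
  equivalence iff it induces a DK-equivalence of hammock
  localizations.  We give a short proof, based on the remark that
  \emph{a hammock is a map in a free product of two categories}.  A
  filtration by word length and three explicit simplicial homotopies
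  then connect the simplicial nerve of a relative category with the
  nerve of its hammock localization.  No comparison between models for
  $\infty$-categories and no universal property of a localization is
  needed.
\end{abstract}

\maketitle

\section{A statement of the theorem}

We first define the two classes of maps, in a form which makes them
easy to compare.

\subsection{Relative categories and their powers}
\label{sec:rel}

A \textbf{relative category} $\X=(\C,\W)$ is a small category $\C$
with a subcategory $\W$ that contains every object.  The maps of $\W$
are its \textbf{weak equivalences}, and a \textbf{map} of relative
categories is a functor which preserves them.

For a poset $K$, the \textbf{power} $\X^{K}$ is the following relative
category.  Its objects are the functors $K\to\W$, its maps are the
natural transformations with components in $\C$, and its weak
equivalences are those with components in $\W$.  This construction is
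covariant in $\X$ and contravariant in $K$, and
$(\X^{K})^{J}=\X^{J\times K}$.  We write $[q]$ for the poset
$0<\cdots<q$.

\subsection{Nerves and Rezk equivalences}
\label{sec:nerves}

A \textbf{simplicial space} is a bisimplicial set $T$.  Its $p$-th
space is $T_{p}=T_{p,\bullet}$, and a map which is a weak equivalence
on each of these spaces is a \textbf{Reedy equivalence}.  The weak
equivalences of Rezk's complete Segal model structure \cite{R},
recalled in \ref{sec:quoted}, are the \textbf{Rezk equivalences}.

Let $n$ be the nerve functor for ordinary categories.  Every
simplicial object $q\mapsto\A_{q}$ in the category of small categories
has a nerve $Z\A$, the simplicial space with
\[
  (Z\A)_{p,q}=(n\A_{q})_{p}.
\]
This applies in particular to a \textbf{simplicial category}, which is
the case where the set of objects does not depend on $q$.  The
\textbf{simplicial nerve} of a relative category is
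\[
  N\X=Z\bigl(q\mapsto\X^{[q]}\bigr),
\]
where $Z$ is applied to the underlying categories.  Thus a
$(p,q)$-bisimplex of $N\X$ is a functor $[p]\times[q]\to\C$ which sends
the maps in the $[q]$-direction to $\W$.

A map $f$ of relative categories is a \textbf{Rezk equivalence} if
$Nf$ is one.  These are the weak equivalences of the Barwick--Kan model
structure \cite[6.1(i)]{BK1}.  That model structure plays no further
role here.

\subsection{Free products}
\label{sec:free}

If $\A$ and $\B$ are categories with the same set of objects, their
\textbf{free product} $\A*\B$ is their pushout over that set.  A
\textbf{letter} is a non-identity map of $\A$ or of $\B$, these two
kinds being regarded as disjoint.  A \textbf{word} is a composable
string of letters, and it is \textbf{reduced} if adjacent letters are
always of different kinds.  As for monoids, each map of $\A*\B$ is the
composite of exactly one reduced word, which is empty for an identity.
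It is obtained from any word with that composite by repeatedly
composing adjacent letters of the same kind and deleting identities.

For a relative category $\X=(\C,\W)$ we put
\[
  H\X=\C*\W\op.
\]
The maps of $H\X$ are the reduced zigzags in $\C$ whose backward
arrows lie in $\W$.

\subsection{Hammocks and DK-equivalences}
\label{sec:hammocks}

The \textbf{hammock localization} $L^{H}\X$ of Dwyer and Kan
\cite[2.1]{DK2} is a simplicial category with the objects of $\X$.  A
$q$-simplex of $L^{H}\X(x,y)$ is a commutative diagram made of $q+1$
zigzags from $x$ to $y$, all of one shape, joined by vertical weak
equivalences.  The backward arrows lie in $\W$, adjacent columns of
arrows point in opposite directions, and no column consists only of
identities.  Hammocks are composed by concatenating them, and
simplicial operators omit or repeat rows.  In both cases one then
reduces the result as in \ref{sec:free}.

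A column of arrows is just a map of $\X^{[q]}$.  So this definition
says precisely that
\begin{itemize}
\item[($*$)] \emph{$(L^{H}\X)_{q}$ is the full subcategory of
    $H(\X^{[q]})$ spanned by the constant functors $[q]\to\W$, and the
    simplicial operators come from functoriality in $[q]$.}
\end{itemize}

A functor between simplicial categories is a \textbf{DK-equivalence}
if it induces weak equivalences of all the simplicial sets of maps and
an equivalence of the homotopy categories $\pi_{0}$.  A map $f$ of
relative categories is a \textbf{DK-equivalence} if $L^{H}f$ is one.

\lead
Our aim is a new proof of the following result of Barwick and Kan
\cite{BK3}.

\subsection{Theorem}
\label{thm:main}

\emph{The Rezk equivalences \textup{(\ref{sec:nerves})} and the
  DK-equivalences \textup{(\ref{sec:hammocks})} form the same class of
  maps of relative categories.}

\subsection{Earlier proofs}

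The original proof \cite{BK3} combines the equivalence between relative
categories and simplicial spaces \cite{BK1}, Bergner's comparison of
simplicial categories with complete Segal spaces \cite{Be}, and the
fact that $L^{H}$ is homotopy inverse to the delocalization functor of
Dwyer and Kan \cite{BK2,DK3}.  Alternatively, one can show that both
constructions have the universal property of the $\infty$-categorical
localization.  For $N$ this is a theorem of Mazel-Gee \cite{M}, of
which Arakawa and Cnossen gave a short proof \cite{AC1}.  For $L^{H}$
it rests on \cite{DK1,DK2} and on the equivalence between simplicial
categories and quasi-categories; see Hinich \cite{Hin}.

The closest work is the recent paper \cite{AC2} of Arakawa and Cnossen.
For any relative $\infty$-category, they identify the Segal space
generated by the simplicial nerve with a Segal space of zigzags, whose
mapping spaces are spaces of hammocks.  They use colimits over a
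category of zigzag shapes, Quillen's Theorem~B and Mazel-Gee's theorem,
followed by a comparison with the reduced hammocks of \cite{DK2}.

The object $M\X$ of \ref{sec:MP} is a strict counterpart of their space
of zigzags.  However, we never have to verify the Segal condition for
it or to compute its homotopy fibers, and we work with reduced hammocks
from the start.  None of the results just listed is used below.  The
proof needs only the definitions above and the general facts about
simplicial spaces stated in \ref{sec:quoted}.

\section{A plan of the proof}

We will connect $N\X$ with $ZL^{H}\X$ by three natural maps.  To draw
the conclusion we need

\subsection{Three facts about simplicial spaces}
\label{sec:quoted}

Recall that a \textbf{Segal space} is a Reedy fibrant simplicial space
$T$ for which the maps
$T_{p}\to T_{1}\times_{T_{0}}\cdots\times_{T_{0}}T_{1}$ are weak
equivalences.  Its objects are the vertices of $T_{0}$, and its mapping
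spaces are the fibers of $T_{1}\to T_{0}\times T_{0}$.  The components
of these are the maps of its homotopy category, and $T_{2}$ determines
their composition.

\begin{enumerate}
\item \cite[7.2]{R} \emph{Simplicial spaces form a simplicial model
    category in which the cofibrations are the monomorphisms and the
    weak equivalences are the Rezk equivalences.  These are the maps
    $U\to V$ such that $\Map(V,T)\to\Map(U,T)$ is a weak equivalence
    for every complete Segal space $T$, and they include the Reedy
    equivalences.}
\item \cite[7.7]{R} \emph{A map between Segal spaces is a Rezk
    equivalence iff it induces weak equivalences of mapping spaces and
    an equivalence of homotopy categories.}
\item \emph{Define the diagonal of a simplicial object
    $k\mapsto T^{k}$ in simplicial spaces by
    $(p,q)\mapsto(T^{q})_{p,q}$.  A map of such objects which is a Rezk
    equivalence for each $k$ induces a Rezk equivalence of diagonals.}
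\end{enumerate}
The last fact is a formal consequence of (i).  The diagonal is the
realization in that simplicial model category, all simplicial objects
in it are Reedy cofibrant, and realization preserves termwise weak
equivalences between Reedy cofibrant objects
\cite[15.11.6, 15.8.8, 18.6.6]{Hir}.

\lead
From (ii) we obtain the following well-known property of

\subsection{The nerve of a simplicial category}
\label{sec:Z}
\mbox{}
\begin{itemize}
\item[($*$)] \emph{A functor $g$ between simplicial categories is a
    DK-equivalence iff $Zg$ is a Rezk equivalence.}
\end{itemize}

Indeed, for a simplicial category $\A$ the space $(Z\A)_{0}$ is
discrete and hence fibrant.  The usual inductive construction therefore
gives a functorial Reedy fibrant replacement $Z\A\to R\A$ which is the
identity on $0$-th spaces.  The Segal maps of $Z\A$ are isomorphisms,
and fiber products over a discrete space preserve weak equivalences, so
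$R\A$ is a Segal space.  The map $(Z\A)_{1}\to(R\A)_{1}$ restricts to
weak equivalences from the $\A(x,y)$ to the mapping spaces of $R\A$.
These respect composition on $\pi_{0}$, since they extend to
$(Z\A)_{2}\to(R\A)_{2}$.  Now apply \ref{sec:quoted}(ii) to $Rg$.

\lead
Between $N\X$ and $ZL^{H}\X$ we place

\subsection{Two intermediate simplicial spaces}
\label{sec:MP}

Let
\[
  M\X=Z\bigl(q\mapsto H(\X^{[q]})\bigr)
  \qquad\text{and}\qquad
  P\X=Z\bigl(q\mapsto L^{H}(\X^{[q]})_{q}\bigr).
\]
By \ref{sec:hammocks}($*$), $L^{H}(\X^{[k]})_{q}$ is the full
subcategory of $H(\X^{[q]\times[k]})$ spanned by the functors
$[q]\times[k]\to\W$ which factor through the projection to $[k]$.  We
always write $(i,j)$ for a point of $[q]\times[k]$, so that $i$ numbers
the rows of a hammock.  In $P\X$ a simplicial operator $\theta$ in the
variable $q$ acts through $\theta\times\theta$.

There are functors, natural in $\X$ and in $[q]$,
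\[
  \X^{[q]}\xrightarrow{\ a\ }H(\X^{[q]})
  \xrightarrow{\ b\ }L^{H}(\X^{[q]})_{q}
  \xleftarrow{\ c\ }(L^{H}\X)_{q}.
\]
Here $a$ is the inclusion of the first factor of the free product, $b$
is induced by $(i,j)\mapsto j$, and $c$ is induced by $(i,j)\mapsto i$.
We use the same letters for their nerves.

\lead
In \S\ref{sec:proof} we will prove the following

\subsection{Proposition}
\label{prop:zigzag}

\emph{For every relative category $\X$, the three natural maps}
\[
  N\X\xrightarrow{\ a\ }M\X\xrightarrow{\ b\ }P\X
  \xleftarrow{\ c\ }ZL^{H}\X
\]
\emph{are Rezk equivalences.}

\lead
This implies theorem~\ref{thm:main}.  For by naturality and the two out
of three property, $Nf$ is a Rezk equivalence iff $ZL^{H}f$ is one, and
by \ref{sec:Z} this is the case iff $L^{H}f$ is a DK-equivalence.

\section{Proof of the proposition}
\label{sec:proof}

The map $a$ is treated in \ref{sec:horns}--\ref{sec:a}, and the maps
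$b$ and $c$ in \ref{sec:mix}--\ref{sec:c}.

In \ref{sec:horns}--\ref{sec:a}, a map of simplicial sets is called a
Rezk equivalence if it becomes one when each simplicial set $E$ is
replaced by the simplicial space $(p,q)\mapsto E_{p}$.  By
\ref{sec:quoted}(i) and the Segal condition, an example is the
inclusion in $\Delta[\ell]$ of its \textbf{spine}, the union of the
edges $(m-1,m)$.  We need also the following standard examples (compare
Joyal \cite{J}).

\subsection{Generalized inner horns}
\label{sec:horns}

For $S\subset[\ell]$, let $\Lambda^{S}\subset\Delta[\ell]$ be the union
of the faces $\partial_{m}$ opposite the vertices $m\in S$.  It
consists of the $\theta\colon[p]\to[\ell]$ whose image does not contain
$S$.
\begin{itemize}
\item[($*$)] \emph{If $\{0,\ell\}\subset S\subsetneq[\ell]$, then
    $\Lambda^{S}\subset\Delta[\ell]$ is a Rezk equivalence.}
\end{itemize}

We use induction on the size of $S$, for all $\ell$ at once.  Suppose
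that $S=\{0,\ell\}$.  The spine of $\Delta[\ell]$ is the union of the
spines of $\partial_{0}$ and $\partial_{\ell}$, which meet in the spine
of $\partial_{0}\cap\partial_{\ell}$.  By the gluing lemma its
inclusion in $\Lambda^{S}=\partial_{0}\cup\partial_{\ell}$ is a Rezk
equivalence, and ($*$) follows by two out of three.

Otherwise choose $m\in S$ with $0<m<\ell$ and put $S'=S-\{m\}$.  The
inclusion $\Lambda^{S'}\subset\Lambda^{S}$ is a pushout of
$\Lambda^{S'}\cap\partial_{m}\subset\partial_{m}$.  The latter is the
horn defined by $S'$ in the simplex with vertex set $[\ell]-\{m\}$, and
$S'$ is a proper subset of this set containing both ends.  So by
induction $\Lambda^{S'}\subset\Lambda^{S}$ and
$\Lambda^{S'}\subset\Delta[\ell]$ are Rezk equivalences, and two out of
three applies again.

\subsection{The nerve of a free product}
\label{sec:nervefree}

For categories $\A$ and $\B$ with the same objects,
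\begin{itemize}
\item[($*$)] \emph{the inclusion $n\A\cup n\B\subset n(\A*\B)$ is a
    Rezk equivalence.}
\end{itemize}
This is known; see Henry \cite[6.3]{He}, and \cite{DK1} for the use of
free products in this subject.  The following proof is in the spirit of
Brown's collapsing schemes \cite{Br}.

The \textbf{spelling} of a simplex $(g_{1},\dots,g_{p})$ of $n(\A*\B)$
is the concatenation of the reduced words of $g_{1},\dots,g_{p}$,
\emph{without further reduction}.  Simplicial operators do not increase
its length.  Call a word \textbf{mixed} if it has letters of both
kinds.  A simplex lies outside $n\A\cup n\B$ iff its spelling is mixed.
Let $F_{\ell}$ be the subcomplex consisting of $n\A\cup n\B$ and the
simplices whose spelling has length at most $\ell$.  Then
$F_{1}=n\A\cup n\B$, and the union of the $F_{\ell}$ is $n(\A*\B)$.

A mixed word $s=(s_{1},\dots,s_{\ell})$ is itself an $\ell$-simplex of
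$F_{\ell}$.  Put
\[
  S(s)=\{0,\ell\}\cup
  \{\,0<m<\ell : \text{$s_{m}$ and $s_{m+1}$ are of the same kind}\,\}.
\]
Since $s$ is mixed, $S(s)\neq[\ell]$.  For $\theta\colon[p]\to[\ell]$,
the simplex $\theta^{*}s$ is obtained by cutting $s$ at the places
$\theta(0),\dots,\theta(p)$, discarding the two outer pieces, and
composing each of the $p$ remaining pieces.  There are two cases.
\begin{enumerate}
\item If the image of $\theta$ does not contain $S(s)$, then a letter
  is discarded or some piece is not reduced.  Hence $\theta^{*}s$ lies
  in $F_{\ell-1}$.
\item If the image of $\theta$ contains $S(s)$, then no letter is
  discarded and every piece is reduced.  Hence $\theta^{*}s$ has
  spelling $s$.  Every simplex $(g_{1},\dots,g_{p})$ with spelling $s$
  arises from exactly one such $\theta$, namely the one for which
  $\theta(t)$ is the sum of the lengths of the reduced words of
  $g_{1},\dots,g_{t}$.
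\end{enumerate}
Thus $F_{\ell-1}\subset F_{\ell}$ is a pushout of the coproduct of the
inclusions $\Lambda^{S(s)}\subset\Delta[\ell]$, taken over the mixed
words $s$ of length $\ell$.  By \ref{sec:horns} it is a trivial
cofibration, and therefore so is the composite
$F_{1}\subset n(\A*\B)$.

\subsection{The map $a$}
\label{sec:a}

The second factors of the free products
$H(\X^{[q]})=\X^{[q]}*(\W^{[q]})\op$ define a subobject
\[
  V=Z\bigl(q\mapsto(\W^{[q]})\op\bigr)\subset M\X,
\]
and $a$ is the composite of the inclusions
$N\X\subset N\X\cup V\subset M\X$.

The first of these is a pushout of $N\X\cap V\subset V$.  On $p$-th
spaces, the latter map is the nerve of the constant diagram functor
$\W\to\W^{[p]\op}$.  This functor has an adjoint, given by evaluation
at an end of $[p]$, so its nerve is a weak equivalence.  Hence
$N\X\subset N\X\cup V$ is a Reedy equivalence.

For each fixed $q$, the second inclusion is a map of simplicial sets of
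the form \ref{sec:nervefree}($*$).  It is the diagonal of these maps as
$q$ varies, and so it is a Rezk equivalence by \ref{sec:quoted}(iii).

\lead
For the other two maps we need only

\subsection{Homotopies obtained by reindexing}
\label{sec:mix}

Let $u\le v$ be monotone maps from $[q]\times[k]$ to itself.  For a
$q$-simplex $\alpha\colon[q]\to[1]$ of $\Delta[1]$, put
\[
  \langle u,v\rangle_{\alpha}(i,j)=
  \begin{cases}
    u(i,j)&\text{if $\alpha(i)=0$,}\\
    v(i,j)&\text{if $\alpha(i)=1$.}
  \end{cases}
\]
This map is monotone, so it induces an endofunctor
$\langle u,v\rangle_{\alpha}^{*}$ of $H(\X^{[q]\times[k]})$.  For the
two constant maps $\alpha$ this endofunctor is $u^{*}$ and $v^{*}$
respectively.

Suppose that $u$ and $v$ are given for all $q$, with $k=q$, and that
they commute with $\theta\times\theta$ for every simplicial operator
$\theta$.  Then
\[
  \langle u,v\rangle_{\alpha}\circ(\theta\times\theta)
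  =(\theta\times\theta)\circ\langle u,v\rangle_{\alpha\theta},
\]
which says that the rule
$(h,\alpha)\mapsto\langle u,v\rangle_{\alpha}^{*}h$ commutes with the
simplicial operators.  In other words,
\begin{itemize}
\item[($*$)] \emph{this rule is a simplicial homotopy from $u^{*}$ to
    $v^{*}$.}
\end{itemize}
The same holds if $k$ is fixed and $\theta\times\id$ takes the place of
$\theta\times\theta$.

\subsection{The map $b$}
\label{sec:b}

Restriction along the diagonal $j\mapsto(j,j)$ gives a map
$r\colon P\X\to M\X$.  We have $rb=\id$, and $br$ is induced by
$u(i,j)=(j,j)$.  Let
\[
  v(i,j)=\bigl(\max(i,j),\,j\bigr).
\]
Then $u\le v$ and $\id\le v$, and all three maps commute with the
$\theta\times\theta$.

The maps $\langle u,v\rangle_{\alpha}$ and
$\langle\id,v\rangle_{\alpha}$ leave the coordinate $j$ unchanged.  The
endofunctors which they induce therefore fix the objects of the full
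subcategory $L^{H}(\X^{[q]})_{q}$, and so restrict to it.  Applying
them to strings of $p$ composable maps, we obtain from \ref{sec:mix}
two simplicial homotopies on $(P\X)_{p}$, one from $br$ to $v^{*}$ and
one from the identity to $v^{*}$.  Hence $b$ is a Reedy equivalence.

\subsection{The map $c$}
\label{sec:c}

For each $k$, the map $[k]\to[0]$ induces a functor
\[
  c_{k}\colon L^{H}\X\longrightarrow L^{H}(\X^{[k]}).
\]
These functors are natural in $[k]$, and $c$ is the diagonal of the
maps $Zc_{k}$.  By \ref{sec:Z} and \ref{sec:quoted}(iii), it suffices
to show that each $c_{k}$ is a DK-equivalence.  This is a case of the
homotopy invariance of hammock localization \cite[\S3]{DK2}, and it can
be checked directly in two steps.

\begin{enumerate}
\item \emph{$c_{k}$ induces homotopy equivalences of the simplicial
    sets of maps.}
\end{enumerate}
Let $e\colon L^{H}(\X^{[k]})\to L^{H}\X$ be induced by evaluation at
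$0\in[k]$.  Then $ec_{k}=\id$, and $c_{k}e$ is induced by
$u(i,j)=(i,0)$.  We have $u\le\id$, and $u$ commutes with the
$\theta\times\id$.  The $q$-simplices of
$L^{H}(\X^{[k]})(c_{k}x,c_{k}y)$ are the maps of
$H(\X^{[q]\times[k]})$ between two constant functors, and every
reindexing fixes constant functors.  So \ref{sec:mix} gives a homotopy
from $c_{k}e$ to the identity on this simplicial set.

\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{$\pi_{0}c_{k}$ is essentially surjective.}
\end{enumerate}
Each object $\sigma$ of $\X^{[k]}$ receives a weak equivalence from the
constant functor at $\sigma(0)$.  So it is enough to show that a weak
equivalence $w\colon y\to y'$ in any relative category $\Y$ becomes
invertible in $\pi_{0}L^{H}\Y$.  Regard $w$ as an object of $\Y^{[1]}$,
and $y$ and $y'$ as constant objects.  There are weak equivalences
$y\to w$ and $w\to y'$ in $\Y^{[1]}$, with components $(\id,w)$ and
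$(w,\id)$.  The zigzags
\[
  y\longrightarrow w\longleftarrow y
  \qquad\text{and}\qquad
  y'\longleftarrow w\longrightarrow y'
\]
define $1$-simplices of $L^{H}\Y$ which join
\[
  y\xrightarrow{\ w\ }y'\xleftarrow{\ w\ }y
  \qquad\text{and}\qquad
  y'\xleftarrow{\ w\ }y\xrightarrow{\ w\ }y'
\]
to the identities of $y$ and $y'$ respectively.  Thus $w$ is
invertible.

\lead
This finishes the proof of proposition~\ref{prop:zigzag}, and with it
that of theorem~\ref{thm:main}.\qed

\end{document}
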